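\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbf{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\agents}{\mathcal{N}}

\title{Private Interdependent Valuations on Matroids\\ via Shadow Prices with Copies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study welfare maximization with \emph{private interdependent valuations}, where a bidder's value is a function, known only to her, of signals held by all the bidders. For valuations that are submodular over signals (SOS), Eden, Feldman, Mauras, and Mohan \cite{EFMM} gave a truthful $5$-approximation for a single item and asked whether matroid constraints can be handled as well.

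We resolve this question with a truthful-in-expectation mechanism whose ratio is $\frac{3+\sqrt5}{2}<2.62$ on every matroid, and in fact on every polymatroid. This also improves the single-item bound, where the best ratio we know of was $3$ even for \emph{public} valuations. For $d$-self-bounding valuations our ratio is below $d+2$, against a known lower bound of $d+1$. We further obtain a constant approximation for multi-unit auctions with arbitrary, non-separable valuations. Our mechanisms use copies, as does the VCG with copies framework of Ezra, Schoepflin, and Shaulker \cite{ESS}, which was designed for consumer surplus. We show that surplus can be used to absorb the influence that bidders have on their rivals' values.
\end{abstract}

\section{Introduction}

Bidders often do not know what a good is worth to them until they learn what the other bidders know. A firm bidding for drilling rights, for example, would revise its value upon seeing a competitor's survey. The \emph{interdependent values} model \cite{MW} captures this by giving each bidder a private \emph{signal} and letting every value depend on all the signals. It also introduces a manipulation that is absent under private values: a bidder can withhold good news in order to make her rivals look weak. As a result, truthful mechanisms generally cannot maximize welfare \cite{DM,JM}.

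Approximation offers a way around this impossibility. Eden, Feldman, Fiat, Goldner, and Karlin \cite{EFFGK} showed that a $4$-approximation is possible in every single-parameter downward-closed environment when valuations are \emph{submodular over signals} (SOS). Their mechanism needs to know each bidder's valuation function. Eden, Goldner, and Zheng \cite{EGZ} removed this assumption, and a sequence of works brought the ratio for a single item with \emph{private} SOS valuations from $O(\log^2 n)$ \cite{EGZ} to $5.55$ \cite{EFGMM} and then to $5$ \cite{EFMM}.

These works compare a bidder with the \emph{shadow values} of her rivals, i.e., their values when her own signal is erased. This removes her incentive to lie, but it endangers feasibility, since each bidder now competes in a different market. Suppose that $n$ bidders have the same value, and that each signal accounts for a $1/n$ fraction of every rival's value. Then all $n$ bidders beat their shadow second price. Controlling this over-allocation beyond identical items has proved difficult. Eden et al.\ \cite{EFMM} handle matroids when only a few signals can affect each value, and they leave SOS valuations on matroids as an open problem. In this work we solve that problem, and then extend the solution to a multi-parameter domain.

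\subsection{Our Contribution and Techniques}

Our approach resembles one used for a different objective. Ezra, Schoepflin, and Shaulker \cite{ESS} maximize \emph{consumer surplus} (value minus payments) under private values. Their idea is to compute VCG prices in a market with several copies of the supply, where prices are low enough to leave the bidders a large surplus. They then return to the real supply by a rounding that shrinks every value and payment by the same factor.

We observe that surplus is also what protects a mechanism from interdependence. In the example above, tiny errors in the prices change every outcome precisely because the bidders have no surplus. Our framework (Section~\ref{sec:framework}) has three steps. First, each bidder receives prices from a market with $K$ copies, computed from shadow values. Second, her prices are divided by a uniformly random number in $(0,1]$. This markup makes her expected \emph{value} equal to her \emph{surplus} at the original prices, and it makes her demand insensitive to small price errors. Third, we round as in \cite{ESS}.

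We state our results for $d$-self-bounding valuations \cite{EFGMM}, a class that contains the SOS valuations when $d=1$. For polymatroid environments we obtain the ratio
\[
\alpha_d=\frac{d+2+\sqrt{d^2+4d}}{2}<d+2
\]
(Theorem~\ref{thm:main}). In particular, $\alpha_1<2.62$. No mechanism has a ratio below $d+1$, even for a single item \cite{EGZ}. Unlike \cite{ESS}, we need only a constant number of copies, because we also discount the rivals' bids at random. With one copy our analysis gives $\frac43(d+1)$, and the additional copies are what make the leading constant optimal.

We then consider multi-unit auctions in which a bidder may have any valuation over quantities (Section~\ref{sec:multi}). For SOS valuations we obtain the ratio $6+4\sqrt2<11.7$, and the ratio remains constant for any fixed number of item types (Theorem~\ref{thm:multi}). Table~\ref{tab} summarizes the comparison with earlier work.

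\begin{table}[h]
\centering
\begin{tabular}{llll}
\hline
Environment & Valuations & Previous ratio & This paper\\
\hline
Matroid & private SOS & open \cite{EFMM} & $2.62$\\
Matroid & public SOS & $4$ \cite{EFFGK} & $2.62$\\
Single item & private SOS & $5$ \cite{EFMM} & $2.62$\\
Single item & public SOS & $3$ \cite{Feldman} & $2.62$\\
Single item & private $d$-self-bounding & $4\ln 2\cdot(d+1)$ \cite{EFGMM} & $d+2$\\
Multi-unit, arbitrary demand & private SOS & no constant known & $11.7$\\
\hline
\end{tabular}
\caption{The best earlier bounds that we know of, and ours. The bound $d+2$ also holds on every polymatroid.}
\label{tab}
\end{table}

\subsection{Additional Related Work}

The works closest to ours are \cite{EGZ,EFGMM,EFMM}. We take from them the use of shadow values, the self-bounding inequality, and the strategy of bounding the total over-allocation and scaling it away. The mechanism of \cite{EFGMM} rounds values to a randomly shifted grid and breaks ties by a random order, and it extends to identical items with unit-demand bidders. The mechanism of \cite{EFMM} is an eating process analyzed by LP duality. The same paper gives a tight $(d+1)$-approximation on matroids for $d$-critical valuations, where at most $d$ signals can lower a value. That class does not cover SOS valuations, since even the sum of the signals is not $d$-critical for any $d<n$.

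For a single item with public SOS valuations, the ratio $4$ of \cite{EFFGK} was improved to $3.315$ by Lu, Sun, and Zhang \cite{LSZ}, and to $2$ for binary signals by Amer and Talgam-Cohen \cite{AT}; see also \cite{LMX}. Recently, Feldman \cite{Feldman} proved that $3$ is the tight ratio for \emph{universally} truthful mechanisms. Together with her lower bound, our result shows that truthfulness in expectation is strictly more powerful in this setting. For combinatorial auctions, the constant ratio of \cite{EFFGK} requires public valuations that are \emph{separable} into a term for the bidder's own signal and a term for the other signals. We require neither property, but we allow only a bounded number of item types.

Consumer surplus maximization was introduced to algorithmic mechanism design by Hartline and Roughgarden \cite{HR}. From \cite{ESS} we borrow the idea of adding copies, together with the notion of a valid rounding scheme and the rule for rescaling payments. The rounding of Section~\ref{sec:multi} is an instance of the decomposition technique of Lavi and Swamy \cite{LS}.

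\section{Polymatroid Environments}

\subsection{Model}

There is a set $\agents$ of $n$ bidders. Bidder $i$ has a set of possible outcomes, which includes a null outcome $0$. She privately holds a signal $s_i$ from an arbitrary set, and a valuation function $v_i(a;s)\ge0$ of her outcome $a$ and the signal profile $s$, with $v_i(0;s)=0$. We write $v_i(a)$ when $s$ is clear. For $j\ne i$, the \emph{shadow valuation} of $j$ as seen by $i$ is
\[
w^i_j(a)=\inf_{s_i'}v_j(a;s_i',s_{-i}).
\]
It satisfies $w^i_j\le v_j$ and does not depend on anything that $i$ reports. Valuations are \emph{$d$-self-bounding} if for all $j$, $a$, and $s$,
\begin{equation}\label{eq:sb}
\sum_{i\ne j}\big(v_j(a)-w^i_j(a)\big)\le d\cdot v_j(a).
\end{equation}
We assume that $d\ge1$ is known, and that bidders report valuations from this class. A valuation is \emph{SOS} if it is nondecreasing in the signals and the gain from raising one signal weakly falls as the other signals rise. SOS valuations satisfy \eqref{eq:sb} with $d=1$ \cite{EGZ,LSZ}.

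A mechanism maps the reported signals and valuations to random feasible outcomes $(A_i)$ and payments $(p_i)$. We require two properties:
\begin{itemize}
\item \emph{Ex-post truthfulness in expectation (TIE).} For every profile of signals and valuations, if the other bidders report truthfully, then the truth maximizes $\E[v_i(A_i;s)-p_i]$. The expectation is only over the coins of the mechanism.
\item \emph{Ex-post individual rationality (EPIR).} Under truthful reports, $0\le p_i\le v_i(A_i;s)$ in every realization.
\end{itemize}
These imply the EPIC-IR requirement of \cite{EFMM}. A mechanism is an \emph{$\alpha$-approximation} if $\E[\sum_iv_i(A_i)]\ge\OPT/\alpha$ on every profile, where $\OPT$ is the maximum welfare of a feasible allocation.

A \emph{polymatroid environment} is given by a monotone submodular function $f:2^\agents\to\mathbb R_{\ge0}$ with $f(\emptyset)=0$. The outcome of $i$ is a quantity $a\in[0,f(\{i\})]$, and her valuation is linear in it. We abuse notation and write $v_i(a)=a\,v_i$ and $w^i_j(a)=a\,w^i_j$. A vector $x\ge0$ is feasible if $x(S):=\sum_{i\in S}x_i\le f(S)$ for all $S\subseteq\agents$. When $f$ is the rank function of a matroid, the feasible vectors are exactly the marginals of lotteries over independent sets \cite{Edmonds}, so matroid environments are a special case. We write $f(i\mid X)=f(X\cup\{i\})-f(X)$.

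\subsection{Shadow Prices with Copies}\label{sec:framework}

We now describe the framework, which applies to both of our domains. It has two components.

\paragraph{Price functions.} Each bidder $i$ faces a nonnegative, possibly random, price function $P_i$ on her outcomes, with $P_i(0)=0$. It is computed only from $(w^i_j)_{j\ne i}$. Her \emph{surplus} is $\max_a(v_i(a)-P_i(a))$.

\paragraph{Rounding scheme.} The bidders' choices are random tentative outcomes $a_i$, which need not be feasible together. A rounding scheme receives the distributions of the $a_i$ and outputs feasible outcomes $A_i$. Following \cite{ESS}, it is \emph{$q$-valid} if $\E[v(A_i)]=q\cdot\E[v(a_i)]$ for every bidder $i$ and every valuation $v$ of the domain. The constant $q$ may not depend on the reports.

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\textbf{Mechanism 1: Shadow prices with copies}
\begin{enumerate}
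\item Elicit signals and valuations, and compute the price function $P_i$ of every bidder.
\item Draw $U_i$ independently and uniformly from $(0,1]$. Let $a_i$ maximize $v_i(a)-P_i(a)/U_i$, and let $\pi_i=P_i(a_i)/U_i$.
\item Apply a $q$-valid rounding scheme to the distributions of the $a_i$ to obtain $(A_i)$.
\item Charge $p_i=v_i(A_i)\cdot\E[\pi_i]/\E[v_i(a_i)]$, or $0$ if the denominator is $0$.
\end{enumerate}
\end{minipage}}
\end{center}

We first show that incentives do not depend on how the two components are chosen.

\begin{claim}\label{cl:tie}
Mechanism 1 is TIE and EPIR.
\end{claim}
\begin{proof}
The null outcome is free, so $\pi_i$ is at most the reported value of $a_i$. The ratio in Step 4 therefore lies in $[0,1]$, which gives EPIR.

For TIE, fix truthful reports of the other bidders. Validity, applied to the valuation that $i$ reports, shows that her expected payment is $q\,\E[\pi_i]$. Validity, applied to her true valuation $v_i(\cdot\,;s)$, then shows that her expected utility is
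\[
q\cdot\E\big[v_i(a_i;s)-P_i(a_i)/U_i\big].
\]
Her report affects neither $v_i(\cdot\,;s)$ nor the distribution of $(P_i,U_i)$. Reporting truthfully maximizes the bracket for every realization of $(P_i,U_i)$.
\end{proof}

The next lemma is the link between surplus and welfare. It is a form of the envelope formula, and it resembles the telescoping sum over scales in \cite{ESS}.

\begin{lemma}\label{lem:markup}
For every fixed $P_i$, it holds that $\E_{U_i}[v_i(a_i)]=\max_a(v_i(a)-P_i(a))$.
\end{lemma}
\begin{proof}
The function $\phi(u)=\max_a(u\,v_i(a)-P_i(a))$ is convex and Lipschitz, and $\phi(0)=0$. The outcome chosen at $U_i=u$ attains this maximum, so its value is a subgradient of $\phi$ at $u$. Hence $\E[v_i(a_i)]=\int_0^1\phi'(u)\,du=\phi(1)$.
\end{proof}

\subsection{Analysis for Polymatroids}\label{sec:analysis}

Fix $K\in[1,2]$. Imagine that there are $K$ copies of the market and that each bidder is sent to a random one, so that a bidder meets any given rival with probability $1/K$. This makes sense for fractional $K$ as well. Formally, let $\xi_1,\dots,\xi_n$ be independent, where $\xi_j$ is uniform on $(0,1]$ with probability $1/K$ and is $0$ otherwise. In the market of bidder $i$, rival $j$ bids $\xi_jw^i_j$. For $t>0$, let
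\[
X_i(t)=\{j\ne i:\xi_jw^i_j>t\},\qquad P_i(a)=\int_0^\infty\big(a-f(i\mid X_i(t))\big)^+dt.
\]
Here $f(i\mid X_i(t))$ is the supply left for $i$ by the rivals who bid above $t$, and $P_i$ is her VCG price against these bids. For a single item, $P_i(a)=a\cdot\max_{j\ne i}\xi_jw^i_j$.

By submodularity, $g(t)=f(i\mid X_i(t))$ is nondecreasing. For $c>0$ we have
\[
c\,a-P_i(a)=\int_0^c\min\{a,g(t)\}\,dt-\int_c^\infty(a-g(t))^+dt,
\]
which is maximized at $a=g(c)$. So in Step 2 we take $a_i=g(U_iv_i)$, and $a_i=0$ if $v_i=0$. Writing $y_i=\E[a_i]$, we get
\begin{equation}\label{eq:y}
v_iy_i=\int_0^{v_i}\E\big[f(i\mid X_i(t))\big]\,dt.
\end{equation}
As Lemma~\ref{lem:markup} predicts, the right-hand side is the expected surplus of $i$.

To analyze $y$, we compare the $n$ shadow markets with a single market in which bidder $j$ bids $b_j=\xi_jv_j$. The positive bids are distinct almost surely. For $S\subseteq\agents$, the \emph{greedy vector} of $S$ gives $j\in S$ the quantity $z_j=f(j\mid\{k\in S:b_k>b_j\})$ if $b_j>0$, and $z_j=0$ otherwise. We use the following classical property.

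\begin{claim}[\cite{Edmonds}]\label{cl:greedy}
The greedy vector $z$ of $S$ satisfies $z(T)\le f(T)$ for all $T\subseteq S$. Equality holds when $T=\{j\in S:b_j>t\}$ for some $t\ge0$.
\end{claim}

Our key lemma shows that the copies account for $K$ times the supply, and that all the errors in the shadow prices together account for only $d$ times the supply.

\begin{lemma}\label{lem:feasible}
For every $S\subseteq\agents$, it holds that $y(S)\le(K+d)\,f(S)$.
\end{lemma}
\begin{proof}
Bidders with value $0$ have $y_i=0$ and $f$ is monotone, so we may assume that $v_j>0$ for all $j\in S$. Let $\varepsilon_{ij}=1-w^i_j/v_j\in[0,1]$. By \eqref{eq:sb}, $\sum_{i\ne j}\varepsilon_{ij}\le d$ for every $j\in S$.

Let $z$ be the greedy vector of $S$. Fix $i\in S$, let $z^{-i}$ be the greedy vector of $S\setminus\{i\}$, and define
\[
R(t)=\{j\in S\setminus\{i\}:b_j>t\},\qquad R'(t)=\{j\in S\setminus\{i\}:(1-\varepsilon_{ij})b_j>t\}.
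\]
Note that $R'(t)\subseteq R(t)\cap X_i(t)$. Therefore,
\begin{align}
f(i\mid X_i(t))&\le f(i\mid R'(t))\nonumber\\
&\le f(i\mid R(t))+f(R(t))-f(R'(t))\nonumber\\
&\le f(i\mid R(t))+z^{-i}\big(R(t)\setminus R'(t)\big),\label{eq:split}
\end{align}
where the first inequality is by submodularity, the second is by monotonicity, and the third is by Claim~\ref{cl:greedy}, which gives $z^{-i}(R(t))=f(R(t))$ and $z^{-i}(R'(t))\le f(R'(t))$.

We average the two terms of \eqref{eq:split} over $t\in(0,v_i]$. The bid $b_i$ is independent of the other bids and has density $1/(Kv_i)$ on this interval, so the first term gives
\begin{equation}\label{eq:first}
\frac1{v_i}\int_0^{v_i}\E[f(i\mid R(t))]\,dt=K\cdot\E[z_i].
\end{equation}
For the second term we prove the following claim.

\begin{claim}\label{cl:cross}
For every $j\in S\setminus\{i\}$, it holds that
\[
\frac1{v_i}\int_0^{v_i}\E\Big[z^{-i}_j\cdot\mathbf 1[j\in R(t)\setminus R'(t)]\Big]dt\le\varepsilon_{ij}\cdot\E[z_j].
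\]
\end{claim}
\begin{proof}
Condition on all bids other than $b_i$. If $b_j=0$, both sides vanish. Otherwise, the set of $t\in(0,v_i]$ with $j\in R(t)\setminus R'(t)$ has length
\[
\min\{b_j,v_i\}-\min\{(1-\varepsilon_{ij})b_j,v_i\}\le\varepsilon_{ij}\min\{b_j,v_i\}.
\]
On the other hand,
\[
\Pr[b_i<b_j]=1-\frac1K+\frac1K\cdot\frac{\min\{b_j,v_i\}}{v_i}\ge\frac{\min\{b_j,v_i\}}{v_i}.
\]
The conditional left-hand side is thus at most $\varepsilon_{ij}\,z^{-i}_j\Pr[b_i<b_j]$. When $b_i<b_j$, bidder $i$ comes after $j$ in the greedy order, so $z_j=z^{-i}_j$. Since $z_j\ge0$ always, the claim follows.
\end{proof}

Combining \eqref{eq:y}, \eqref{eq:split}, \eqref{eq:first}, and Claim~\ref{cl:cross}, and summing over $i\in S$, we get
\[
y(S)\le K\,\E[z(S)]+\sum_{j\in S}\E[z_j]\sum_{i\in S\setminus\{j\}}\varepsilon_{ij}\le(K+d)\,\E[z(S)]\le(K+d)\,f(S),
\]
where the second inequality is by self-bounding and the last is by Claim~\ref{cl:greedy}.
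\end{proof}

By Lemma~\ref{lem:feasible}, the vector $y/(K+d)$ is feasible. Our rounding scheme outputs this vector or, in a matroid, a random independent set with these marginals. Since valuations are linear, the scheme is $\frac1{K+d}$-valid.

We next show that the enlarged market leaves a large surplus. With two copies, the surplus is at least the entire optimal welfare.

\begin{lemma}\label{lem:surplus}
It holds that $\sum_iv_iy_i\ge\left(K-\frac{K^2}4\right)\OPT$.
\end{lemma}
\begin{proof}
Let $x^*$ be an optimal feasible vector and let $B(t)=\{j:b_j>t\}$. All sums below range over bidders with $v_i>0$. For $0<t<v_i$, define
\[
\lambda_i(t)=1-\frac t{v_i},\qquad h_i(t)=\E\big[f(i\mid B(t)\setminus\{i\})\big],\qquad m_i(t)=\E\big[\min\{x^*_i,f(i\mid B(t)\setminus\{i\})\}\big].
\]
We need two facts about $\E[f(B(t))]$. First, let $z$ be the greedy vector of $\agents$. By Claim~\ref{cl:greedy}, $\sum_iz_ib_i=\int_0^\infty f(B(t))\,dt$. Also $\E[z_ib_i]=\frac1{Kv_i}\int_0^{v_i}t\,h_i(t)\,dt$. Hence
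\begin{equation}\label{eq:bids}
\sum_i\int_0^{v_i}(1-\lambda_i(t))\,h_i(t)\,dt=K\int_0^\infty\E[f(B(t))]\,dt.
\end{equation}

Second, for any set $B$, let $T=\{i\notin B:f(i\mid B)<x^*_i\}$. Submodularity and the feasibility of $x^*$ give $f(B)+\sum_{i\in T}f(i\mid B)\ge f(B\cup T)\ge x^*(B\cup T)$. Rearranging,
\[
f(B)\ge\sum_i\Big(x^*_i-\mathbf 1[i\notin B]\cdot\min\{x^*_i,f(i\mid B\setminus\{i\})\}\Big),
\]
and every summand is nonnegative. For $t<v_i$, the event $i\in B(t)$ has probability $\lambda_i(t)/K$ and is independent of $B(t)\setminus\{i\}$. Dropping the summands with $v_i\le t$, we obtain
\begin{equation}\label{eq:rank}
K\cdot\E[f(B(t))]\ge\sum_{i:\,v_i>t}\Big(Kx^*_i-(K-\lambda_i(t))\,m_i(t)\Big).
\end{equation}

We can now bound the surplus:
\begin{align*}
\sum_iv_iy_i&\ge\sum_i\int_0^{v_i}h_i(t)\,dt\\
&=K\int_0^\infty\E[f(B(t))]\,dt+\sum_i\int_0^{v_i}\lambda_i(t)\,h_i(t)\,dt\\
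&\ge\sum_i\int_0^{v_i}\Big(Kx^*_i-(K-2\lambda_i(t))\,m_i(t)\Big)dt\\
&\ge\sum_ix^*_i\int_0^{v_i}\min\{K,2\lambda_i(t)\}\,dt=\Big(K-\frac{K^2}4\Big)\sum_ix^*_iv_i,
\end{align*}
where the first inequality is by \eqref{eq:y}, submodularity, and $X_i(t)\subseteq B(t)\setminus\{i\}$; the first equality is by \eqref{eq:bids}; the second inequality is by \eqref{eq:rank} and $h_i\ge m_i$; the third inequality holds since the integrand is affine in $m_i(t)\in[0,x^*_i]$; and the last equality uses $K\le2$.
\end{proof}

We are now ready to prove our main theorem.

\begin{theorem}\label{thm:main}
In every polymatroid environment with private $d$-self-bounding valuations, Mechanism 1 with $K=\sqrt{d^2+4d}-d$ is TIE and EPIR, and it is an $\alpha_d$-approximation, where $\alpha_d=\frac12\big(d+2+\sqrt{d^2+4d}\big)<d+2$. In particular, for private SOS valuations on any matroid it is a $\frac{3+\sqrt5}2$-approximation.
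\end{theorem}
\begin{proof}
Since $d\ge1$, we have $K\in[1,2]$. The incentive properties follow from Claim~\ref{cl:tie}. The welfare is $\frac1{K+d}\sum_iv_iy_i$, so by Lemma~\ref{lem:surplus} the ratio is at most $\frac{K+d}{K-K^2/4}$. Our choice of $K$ satisfies $K^2+2dK=4d$, or equivalently $K-K^2/4=(K+d)(1-K/2)$. The ratio therefore equals $\frac2{2-K}=\alpha_d$.
\end{proof}

We note that the lower bound of $d+1$ in \cite{EGZ} is for $d$-critical valuations, which are $d$-self-bounding. Theorem~\ref{thm:main} is therefore tight up to an additive term smaller than $1$, for every integer $d$.

\begin{remark}
The mechanism uses only the $n^2$ numbers $v_i$ and $w^i_j$, but we do not know how to evaluate \eqref{eq:y} exactly in polynomial time for general matroids. Appendix~\ref{app:time} gives an exactly truthful implementation that runs in expected polynomial time and loses an arbitrarily small factor.
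\end{remark}

\section{Multi-Unit Auctions with Arbitrary Valuations}\label{sec:multi}

We now turn to multi-parameter bidders. There are $\ell$ types of items, with $M_k$ identical units of type $k$. An outcome is a bundle $a\in\prod_k\{0,\dots,M_k\}$. Valuations over bundles are arbitrary, subject to \eqref{eq:sb}. The classical multi-unit auction is the case $\ell=1$.

Define the \emph{size} of a bundle as $\sigma(a)=\max_ka^{(k)}/M_k\in[0,1]$, where $a^{(k)}$ is its number of units of type $k$. Bundles of total size at most $1$ are feasible together, and every feasible allocation has total size at most $\ell$.

We use linear prices. For a parameter $K>0$, let
\[
\rho=\max_{(e_j)_{j\in\agents}}\frac{\sum_jv_j(e_j)}{K+\sum_j\sigma(e_j)},\qquad
\rho_i=\max_{(e_j)_{j\ne i}}\frac{\sum_{j\ne i}w^i_j(e_j)}{K+\sum_{j\ne i}\sigma(e_j)},\qquad P_i(a)=\rho_i\,\sigma(a).
\]
The maxima range over all tuples of bundles, feasible or not, so the market may use any number of copies of the supply. Clearly $\rho_i\le\rho$. Let $u_j(c)=\max_a(v_j(a)-c\,\sigma(a))$ be the surplus of $j$ at unit price $c$. Every tuple satisfies $\sum_j(v_j(e_j)-\rho\,\sigma(e_j))\le K\rho$, with equality at the maximizer, and so
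\begin{equation}\label{eq:balance}
\sum_ju_j(\rho)=K\rho.
\end{equation}
That is, $\rho$ is the price at which the consumer surplus would pay for exactly $K$ copies of the supply. In Step 2 we break ties in favor of smaller size. The following claim is the analogue of Lemma~\ref{lem:feasible}.

\begin{claim}\label{cl:size}
It holds that $\sum_i\E[\sigma(a_i)]\le K+d+1$.
\end{claim}
\begin{proof}
If $\rho=0$, all values are $0$ and every $a_i$ is empty. Otherwise, let $(e_j)$ attain $\rho$, let $V=\sum_jv_j(e_j)>0$, and let $\theta_i=\rho_i/\rho\in[0,1]$. Using $(e_j)_{j\ne i}$ in the definition of $\rho_i$ gives $\theta_i\ge\frac1V\sum_{j\ne i}w^i_j(e_j)$. Hence, by \eqref{eq:sb},
\[
\sum_i(1-\theta_i)\le\frac1V\sum_i\Big(v_i(e_i)+\sum_{j\ne i}\big(v_j(e_j)-w^i_j(e_j)\big)\Big)\le d+1.
\]
Let $D_i(c)$ be the bundle that $i$ demands at unit price $c$, so that $a_i=D_i(\theta_i\rho/U_i)$. With probability $1-\theta_i$ we have $U_i>\theta_i$, and we then bound $\sigma(a_i)$ by $1$. Conditioned on $U_i\le\theta_i$, the unit price has density $\rho/c^2\le1/\rho$ on $[\rho,\infty)$. The convex function $u_i$ has derivative $-\sigma(D_i(c))$ almost everywhere, and it vanishes for large $c$. Therefore,
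\[
\E[\sigma(a_i)]\le1-\theta_i+\frac1\rho\int_\rho^\infty\sigma(D_i(c))\,dc=1-\theta_i+\frac{u_i(\rho)}\rho.
\]
Summing over $i$ and applying \eqref{eq:balance} completes the proof.
\end{proof}

Since valuations are arbitrary, the rounding must scale the probability of every nonempty bundle by the same factor. This is provided by the next claim, whose proof is standard \cite{LS} and appears in Appendix~\ref{app:round}.

\begin{claim}\label{cl:round}
If $\sum_i\E[\sigma(a_i)]\le\beta$ for some $\beta\ge1$, then there is a lottery over feasible allocations with $\Pr[A_i=a]=\Pr[a_i=a]/(2\beta)$ for all $i$ and all $a\ne0$.
\end{claim}

\begin{theorem}\label{thm:multi}
For $\ell$ types of items and arbitrary private $d$-self-bounding valuations, Mechanism 1 with $K=\sqrt{\ell(d+1)}$ is TIE and EPIR, and it is a $2\big(\sqrt\ell+\sqrt{d+1}\big)^2$-approximation.
\end{theorem}
\begin{proof}
Claims~\ref{cl:size} and~\ref{cl:round} give a $q$-valid rounding scheme with $q=\frac1{2(K+d+1)}$, so Claim~\ref{cl:tie} applies. Let $(a^*_j)$ be an optimal allocation. By \eqref{eq:balance},
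\[
\OPT\le\sum_j\big(u_j(\rho)+\rho\,\sigma(a^*_j)\big)\le(K+\ell)\rho.
\]
The expected welfare is therefore
\[
q\sum_i\E[v_i(a_i)]=q\sum_iu_i(\rho_i)\ge q\sum_iu_i(\rho)=qK\rho\ge\frac{qK}{K+\ell}\,\OPT,
\]
where the first equality is by Lemma~\ref{lem:markup}, the first inequality is since $\rho_i\le\rho$, and the second equality is by \eqref{eq:balance}. Substituting $K$ gives the stated ratio.
\end{proof}

\section{Discussion and Future Directions}

We showed that a market with copies, combined with a random markup, yields constant approximations for private interdependent valuations on all polymatroids and in multi-unit auctions with arbitrary valuations. Several questions remain.

\paragraph{The optimal constant.} We do not close the gap for SOS valuations, where the optimal ratio now lies between $2$ \cite{EFFGK} and $2.62$. In our mechanism, as in those of \cite{EFGMM,EFMM}, the probability of serving $i$ depends only on $v_i$ and on the shadow values $(w^i_j)_{j\ne i}$. In Appendix~\ref{app:barrier} we prove that no such mechanism has a ratio below $7/3-o(1)$. Reaching $2$ would therefore require further information, such as how the rivals influence one another.

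\paragraph{Stronger incentives and richer constraints.} Our mechanisms are truthful in expectation, and by \cite{Feldman} no universally truthful mechanism can match Theorem~\ref{thm:main} for SOS valuations. It would be interesting to find the best universally truthful ratio for private valuations. Our analysis also relies on the greedy algorithm, and we do not know whether a constant ratio is possible for the intersection of two matroids.

\appendix
\section{Omitted Proofs}

\subsection{Proof of Claim~\ref{cl:round}}\label{app:round}
\begin{proof}
Let $Q$ be the set of nonnegative vectors $(x_{i,a})_{i\in\agents,\,a\ne0}$ with $\sum_ax_{i,a}\le1$ for all $i$ and $\sum_{i,a}\sigma(a)x_{i,a}\le1$. Let $Q_I$ be the convex hull of the integral points of $Q$, each of which is a feasible allocation. The vector $x_{i,a}=\Pr[a_i=a]/\beta$ lies in $Q$, so it suffices to show that $\frac12Q\subseteq Q_I$. Both polytopes are downward closed. By separation, it is enough to prove that $\max_Q c\cdot x\le2\max_{Q_I}c\cdot x$ for every $c\ge0$.

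The polytope $Q$ is a product of simplices intersected with one halfspace. Each of its vertices therefore lies on an edge of the product, and so has at most one fractional bidder. Take a vertex that maximizes $c\cdot x$. Its integral bidders form a point of $Q_I$. The fractional bidder $i$, if there is one, contributes at most $\max_ac_{i,a}$. This is also attained in $Q_I$, since every bundle has size at most $1$.
\end{proof}

\subsection{A Polynomial-Time Implementation for Matroids}\label{app:time}

We assume an independence oracle and access to the rational numbers $v_i$ and $w^i_j$. We also assume that uniform random reals can be drawn and operated on at unit cost. The proof uses the standard device of running a slow exact correction with exponentially small probability.

\begin{proposition}
Let $K\in[1,2]$, $d$, and $\delta\in(0,1)$ be rational. There is a TIE mechanism for matroids that is individually rational in expectation, has ratio $(1+\delta)^2\frac{K+d}{K-K^2/4}$, and runs in expected time polynomial in $n$, $1/\delta$, and the bit length of the input.
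\end{proposition}
\begin{proof}
Loops of the matroid are never served, so we may ignore them once the values are computed. Let $\beta=K+d$. One run of Steps 1 and 2 produces a vector $a\in\{0,1\}^n$ with mean $y$. Let $\hat y$ be the average of $L$ independent runs, and let $\eta=n\,2^{-\lfloor L\delta^2/n^2\rfloor}$. By Hoeffding's inequality, with probability at least $1-\eta$ we have $\hat y_i\le y_i+\delta/n$ for all $i$. In that event $\hat y/(\beta+\delta)$ is feasible, by Lemma~\ref{lem:feasible} and since $f(S)\ge1$ for nonempty $S$.

\emph{Procedure A} samples an independent set with marginals $\hat y/(\beta+\delta)$ if this vector is feasible, and otherwise serves nobody. It takes polynomial time \cite{GLS}. It serves $i$ with probability $y_i/(\beta+\delta)-\gamma_i$, for some $\gamma_i\in[0,\eta]$.

\emph{Procedure B} picks a bidder $i$ uniformly at random, computes $\gamma_i$ exactly, and serves $i$ alone with probability $\gamma_i/\eta$. To compute $\gamma_i$, fix which of the $\xi_j$ are zero. The vector $a$ is then constant on each cell cut out of the unit cube by the fewer than $n^2$ hyperplanes $U_kv_k=\xi_jw^k_j$. The volumes of these cells give the distribution of $a$, and convolution gives the distribution of $\hat y$. The total time is $2^{\mathrm{poly}(n)}(L+1)^{O(n)}$ times a polynomial in the bit length.

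We run B with probability $\frac{n\eta}{1+n\eta}$ and A otherwise. A value of $L$ polynomial in $n$ and $1/\delta$ makes $n\eta\le\delta$ and makes the expected running time polynomial. Bidder $i$ is served with probability exactly $q\,y_i$, where $q=\frac1{(\beta+\delta)(1+n\eta)}$ does not depend on the reports. We charge her $q\,\pi_i$, with $\pi_i$ taken from a fresh run. Her expected utility is then the same expression as in Claim~\ref{cl:tie}, and the ratio follows from Lemma~\ref{lem:surplus}.
\end{proof}

\section{A Barrier for Mechanisms Based on Shadow Values}\label{app:barrier}

\begin{proposition}
Consider a single item and private SOS valuations. If the probability that bidder $i$ wins depends only on $v_i$ and $(w^i_j)_{j\ne i}$, then the approximation ratio is at least $7/3-O(1/n)$.
\end{proposition}
\begin{proof}
Let $1/W$ be the ratio. Averaging over relabelings of the bidders preserves feasibility and the ratio. We may thus assume that a single function $x(v;w)$ gives the winning probability of a bidder with value $v$ who sees the multiset $w$ of shadow values.

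We use signals in $\{0,1\}$, all equal to $1$, and valuations $v_j\cdot\big(1-\sum_{i\ne j}\varepsilon_{ij}(1-s_i)\big)$ with $\varepsilon_{ij}\ge0$ and $\sum_i\varepsilon_{ij}\le1$. These are linear, and hence SOS, and they have $w^i_j=(1-\varepsilon_{ij})v_j$. Let
\[
g=x(1;\tfrac12,\dots,\tfrac12),\qquad h=(n-1)\cdot x(\tfrac12;1,\tfrac12,\dots,\tfrac12).
\]
First set every $\varepsilon_{ij}$ to $0$. The welfare guarantee on the profiles $(\frac12,0,\dots,0)$, $(1,\dots,1)$, and $(1,\frac12,\dots,\frac12)$ gives, respectively,
\[
x(\tfrac12;0,\dots,0)\ge W,\qquad x(1;1,\dots,1)\ge W/n,\qquad g+h/2\ge W.
\]
Next take the profile $(1,\dots,1)$ with $\varepsilon_{ij}=\frac12$ for $i\in\{1,2\}$ and all $j\ne i$, and with all other $\varepsilon_{ij}$ equal to $0$. Feasibility gives $2g+\frac{n-2}nW\le1$.

Finally, take the profile $(1,\frac12,\dots,\frac12)$ with $\varepsilon_{nj}=1$ for all $j\ne n$, and with all other $\varepsilon_{ij}$ equal to $0$. Feasibility gives $W+g+\frac{n-2}{n-1}h\le1$. Combining these bounds,
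\[
W\le g+\frac h2\le\frac{1-W}2+\frac g2+O(1/n)\le\frac34(1-W)+O(1/n),
\]
and so $W\le3/7+O(1/n)$.
\end{proof}

\end{document}
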